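# QUANTUM MECHANICS ON SPACES WITH ARBITRARY FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite fundamental group, Giulini decomposed quantum mechanics on the universal cover into irreducible sectors. For groups that are not virtually abelian, such decompositions are highly non-unique. We prove that a generic confining Hamiltonian restores uniqueness, whatever the fundamental group. All its conserved observables commute, its spectral kernel has exactly one expansion into normalizable eigenstates of irreducible sectors, and almost every level in this expansion is non-degenerate. The proof rests on a local rigidity theorem: for generic potentials, the position density on an arbitrarily small open set determines a stationary state of bounded energy, including its sector. We also prove the corresponding statements for time-reversal invariant Hamiltonians.

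## Section 1. Introduction

A system with configuration space $Q$ can be quantized on the universal cover $\bar Q$, provided the observables commute with the deck group $G\cong\pi_1(Q)$. For finite $G$, Giulini [Gi] showed that the resulting algebra $\mathcal O$ is completely reducible, with one sector for each irreducible representation of $G$. After multiplicities are removed, it contains a complete set of commuting observables. Our aim is to drop the finiteness of $G$.

The torus shows what one can hope for. There the sectors are labelled by quasi-momenta, and each spectral projection of the Hamiltonian is an integral over Bloch states. If the bands are almost everywhere non-degenerate, this expansion is unique, and quasi-momentum and energy form a complete set of quantum numbers.

In general, group theory alone cannot give such a picture. The algebra $\mathcal O$ is of type I only if $G$ has an abelian subgroup of finite index [Th][Kn]. Otherwise no removal of multiplicities makes its commutant abelian, and the regular representation has essentially different decompositions into irreducibles (see [BH]). This affects non-abelian free groups, the groups of surfaces of higher genus, and braid groups on three or more strands.

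The sectors themselves have been classified for arbitrary $G$ [MSt][La]. The Bloch decomposition of Kocábová and Šťovíček [KS] requires $G$ to be of type I. Beyond type I there are substitutes: a $C^*$-algebraic theory [Gr], an asymptotic transform for surface groups [NR], and a finitely additive inversion formula for nilpotent groups [Ka].

We let the Hamiltonian select the decomposition. We perturb its scalar and vector potentials inside an open set $U$, which may be arbitrarily small, and prove the following for a residual set of smooth perturbations.

1. A stationary state of bounded energy, and the sector containing it, are determined by its position density on any open part of $U$. This holds simultaneously for all sectors, of finite or infinite rank (Theorem 1).
2. If the system is confining, for instance if $Q$ is compact, all conserved observables commute. The Hamiltonian thus belongs to exactly one maximal abelian subalgebra of $\mathcal O$, for which we give generators (Theorem 2).
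3. For a confining system, the expansion into eigenstates of irreducible sectors is unique, and almost every level in it is non-degenerate (Theorem 3).

If there is no vector potential and only the scalar potential varies, the same statements hold in a real form.

The closest earlier results concern discrete spectra. Generic simplicity goes back to [Al][Uh], and Zelditch [Ze] studied finite covers. Morozov and Shelukhin [MSh] recently proved generic irreducibility of eigenspaces for all finite symmetry groups. For finite $G$ and $U=Q$ compact, their theorem implies the real form of the commutativity in statement 2. They use the Petri condition of [We][DW], which concerns finite sums of products of solutions at one energy, together with Fredholm theory. Generic linear independence of squares of scalar eigenfunctions was shown in [PS][Ne].

For infinite $G$ we need infinite sums and integrals over a continuum of energies, and the levels need not be isolated in their sectors. Theorem 1 is a Petri condition of this strength, proved by a different method. It resembles Calabi's rigidity theorem for holomorphic maps into Hilbert space [Ca]. To our knowledge, Theorem 1 is new even for trivial $G$, and statements 2 and 3 were not known for general infinite $G$.

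Section 2 fixes the setting. Section 3 proves the rigidity theorem, Section 4 applies it to conserved observables, and Section 5 gives the decomposition into sectors. Appendix A collects facts on direct integrals. Appendix B contains examples, which show in particular that genericity and confinement cannot be omitted.

## Section 2. Geometric Background and Sectors

Let $Q$ be a connected smooth Riemannian manifold without boundary, with $\dim Q\ge2$. It need not be complete. The countable group $G$ acts from the right on the universal cover $\tau:\bar Q\to Q$. We fix a measurable fundamental domain $Q_0$, and use the same symbols for objects on $Q$ and their lifts. Hilbert spaces are separable, and inner products are antilinear in the first entry. Put

$$\mathcal H=L^2(\bar Q),\qquad (R(g)\psi)(q)=\psi(qg),\qquad \mathcal O=R(G)'. \tag{2.1}$$

We write $J$ for complex conjugation and $x^{\mathsf T}=Jx^*J$ for the transpose of an operator.

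We start from

$$H_0=(\nabla-iA)^*(\nabla-iA)+V, \tag{2.2}$$

where $A$ and $V$ are smooth and real on $Q$, and $V$ is bounded below. Fix a non-empty relatively compact open set $U\subset Q$. We treat two cases, labelled by a field $\mathbb F$.

- **$\mathbb F=\mathbb C$.** Let $\mathcal W$ be the space of formally self-adjoint differential operators of order at most one, with smooth coefficients supported in the closure of $U$. Adding such an operator to $H_0$ amounts to changing $A$ and $V$ there.
- **$\mathbb F=\mathbb R$.** Assume $A=0$, and let $\mathcal W$ be the space of smooth real functions supported in the closure of $U$.

With the $C^\infty$ topology, $\mathcal W$ is a Fréchet space, so residual subsets are dense. We set $H_w=H_0+w$, and write $H$ when $w$ is fixed.

On $\mathcal H$ we use the Friedrichs extension. Since

$$\|w\psi\|\le C\|w\|_{C^0}\,\|(H_0+c)^{1/2}\psi\| \tag{2.3}$$

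for a suitable $c$, all $H_w$ have the same domain and form domain. Their resolvents are norm continuous in $w$, so $e^{itH_w}$ is strongly continuous in $w$. We denote the spectral projections of $H$ by $\Pi(I)$, and put $\Pi_E=\Pi((-\infty,E])$.

Let $D$ be a unitary representation of $G$ on a Hilbert space $\mathcal K$. The space $\mathcal H^D$ consists of the functions $u:\bar Q\to\mathcal K$ with

$$u(qg)=D(g)^{-1}u(q),\qquad \int_{Q_0}\|u(q)\|^2dq<\infty. \tag{2.4}$$

On it, $H^D$ denotes the Friedrichs extension of $H$ from the span of the functions

$$u_{\psi,a}(q)=\sum_g\psi(qg)D(g)a,\qquad \psi\in C_c^\infty(\bar Q),\ a\in\mathcal K. \tag{2.5}$$

For irreducible $D$, the spaces $\mathcal H^D$ are the *sectors*.

A *Bloch state* is a triple $(D,E,u)$, where $D$ is irreducible over $\mathbb F$ and $u$ is a normalized eigenvector of $H^D$ with eigenvalue $E$. For $\mathbb F=\mathbb R$ this means that $D$ is the complexification of an irreducible orthogonal representation and that $u$ is real. By Schur's lemma, $D(G)'=\mathbb C$ in the complex case. In the real case $D(G)'$ is the complexification of $\mathbb R$, $\mathbb C$ or the quaternions.

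## Section 3. The Rigidity of Stationary Waves

A *wave* for $H$ is a smooth function $u:\bar Q\to\mathcal K$, with values in some Hilbert space, such that

$$Hu=hu \tag{3.1}$$

for a bounded self-adjoint operator $h$ on $\mathcal K$. Here $H$ acts as a differential operator on the argument, and $h$ acts on the values. No equivariance or growth condition is imposed. The *kernel* of $u$ is

$$K_u(q,p)=\langle u(p),u(q)\rangle, \tag{3.2}$$

and its *density* is $K_u(q,q)$. Bloch states are waves with $h=E$.

Interior elliptic estimates hold for (3.1), with constants that depend on $(\mathcal K,h)$ only through $\|h\|$. To see this, apply the scalar Sobolev estimates to the components in an orthonormal basis, sum the squares, and iterate, using that $h$ commutes with derivatives.

We first need unique continuation. The device of adding a variable is familiar from [JL].

**Lemma 1.** *Let $u$ be a wave and $a\in\mathcal K$. If $\psi(q)=\langle a,u(q)\rangle$ vanishes to infinite order at a point $p$, then $\psi=0$.*

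**Proof.** The function

$$\Psi(t,q)=\sum_{j\ge0}\frac{t^{2j}}{(2j)!}\langle a,h^ju(q)\rangle$$

is smooth on $\mathbb R\times\bar Q$ and solves $(-\partial_t^2+H)\Psi=0$. At $t=0$ its odd $t$-derivatives vanish, and its even ones are $H^j\psi$. Thus it vanishes to infinite order at $(0,p)$.

By Aronszajn's theorem [Ar], a function on a connected Riemannian manifold that locally satisfies $|\Delta\Psi|\le C(|\nabla\Psi|+|\Psi|)$ and has a zero of infinite order vanishes identically. •

### A toy model

The following formal calculation motivates the proof. Perturb the Euclidean Laplacian by $2\varepsilon\cos(k\theta\cdot q)$, where $|\theta|=1$. To first order in $\varepsilon$, the density of the plane wave with momentum $\eta$ acquires a Fourier coefficient at frequency $k\theta$, equal to

$$-\frac{\varepsilon}{k^2+2k\,\theta\cdot\eta}-\frac{\varepsilon}{k^2-2k\,\theta\cdot\eta}
=-\frac{2\varepsilon}{k^2}\sum_{l\ \mathrm{even}}\Big(\frac{2\theta\cdot\eta}{k}\Big)^l .$$

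So a weak, rapidly oscillating potential records the even moments of the momentum in the position density. An oscillating vector potential will record the odd ones. We now prove this with errors that are uniform over all waves.

### The uniform estimate

Let $B$ be a coordinate ball whose closure lies in its chart and in $U$. We identify it with any one of its lifts. For $E>0$, let $\mathcal W(B,E)$ be the open set of those $w$ for which the lowest Dirichlet eigenvalue of $H_w$ on $B$ exceeds $E+1$. Call a wave *admissible* if

$$\|h\|\le E,\qquad \|u\|_{H^1(B)}\le1 .$$

Let $\mathcal P_n$ be the space of differential operators of order at most $n$ with coefficients in $C_c^\infty(B)$. Put

$$\omega_u(P)=\int_B\langle u,Pu\rangle\,dq. \tag{3.3}$$

Symbols are normalized so that $-i\partial_j$ has symbol $\eta_j$, and $(\cdot,\cdot)_q$ denotes the metric on covectors. For $n\ge1$ write

$$n=l+r,\qquad l\text{ even},\quad r\in\{0,1\}.$$

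Call $P\in\mathcal P_n$ *elementary* if its symbol of order $n$ is

$$f_0(q)\,(\theta,\eta)_q^{\,l}\,(b\cdot\eta)^r . \tag{3.4}$$

Here $f_0\in C_c^\infty(B)$, the covector $\theta\ne0$ and the vector $b$ are real and constant in the chart, and $b\cdot\theta=0$.

**Lemma 2.** *Modulo $\mathcal P_{n-1}$, every element of $\mathcal P_n$ is a finite sum of elementary operators.*

**Proof.** Fix $q$ and identify vectors with covectors by the metric. For even $n$, the $n$-th powers of linear forms span the homogeneous polynomials of degree $n$.

For odd $n$, suppose that a symmetric $n$-linear form $S$ satisfies $S(\theta,\dots,\theta,b)=0$ whenever $b\perp\theta$. Then $S(\theta,\dots,\theta)$ is constant on the unit sphere, which is connected because $\dim Q\ge2$. Being odd, it vanishes, so $S=0$.

Thus in both cases finitely many of the polynomials in (3.4) form a basis at $q$. They remain a basis near $q$, and a partition of unity finishes the proof. •

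**Lemma 3.** *Let $P\in\mathcal P_n$ be elementary, with $n$ even if $\mathbb F=\mathbb R$, and let $\delta>0$. Consider the set of $w'\in\mathcal W(B,E)$ for which $H_{w'}$ has admissible waves $u,v$ with*

$$\omega_u=\omega_v\ \text{ on }\mathcal P_{n-1},\qquad |\omega_u(P)-\omega_v(P)|>\delta. \tag{3.5}$$

*This set is nowhere dense.*

**Proof.** Fix $w\in\mathcal W(B,E)$ and put $H=H_w$. We construct open sets arbitrarily near $w$ on which (3.5) is impossible.

*(a) The perturbation.* Put $\varphi(q)=\theta\cdot q$ and $\gamma=(\theta,\theta)_q>0$. Choose a real $\chi\in C_c^\infty(B)$ equal to one on the support of $f_0$. If $r=0$, let $F=\chi$. If $r=1$, let $F$ be the formally self-adjoint part of $-i\chi\,b\cdot\partial$.

In both cases $F$ has principal symbol $\chi(b\cdot\eta)^r$ and commutes with multiplication by $\varphi$. Hence

$$W_k=2\varepsilon\cos(k\varphi)F,\qquad \varepsilon=k^{-\nu}, \tag{3.6}$$

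belongs to $\mathcal W$. Here $\nu\ge2n+3$ is a fixed integer and $k$ is large. We have $\|W_k\|_{C^j}=O(\varepsilon k^j)$.

Consider any

$$w'=w+W_k+w'',\qquad w''\in\mathcal W,\quad\|w''\|_{C^n}<\varepsilon^2, \tag{3.7}$$

and any admissible wave $u$ for $H_{w'}$. All constants below are independent of $k$, $w''$, $\mathcal K$, $h$ and $u$.

*(b) Comparison with a solution for $H$.* With Dirichlet conditions on $B$, the operator $H-h$ on $L^2(B;\mathcal K)$ is at least $1$. Its inverse is therefore uniformly bounded from $L^2$ to $H_0^1$. Define $s\in H_0^1(B;\mathcal K)$ and $u_0$ by

$$(H-h)s=-(W_k+w'')u,\qquad u_0=u-s. \tag{3.8}$$

Then $\|s\|_{H^1}=O(\varepsilon)$ and $(H-h)u_0=0$. The coefficients of $H$ do not depend on $k$. Thus every derivative of $u_0$ is uniformly bounded on compact subsets of $B$.

We also have $(H_{w'}-h)s=-(W_k+w'')u_0$, and the coefficients of $H_{w'}$ are uniformly bounded in $C^n$. Interior estimates give

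$$\|s\|_{H^n(B')}=O(\varepsilon k^n)\qquad\text{for every }B'\Subset B. \tag{3.9}$$

*(c) Expansion of $s$.* Write

$$e^{-ik\varphi}He^{ik\varphi}=H+kM+k^2\gamma,$$

where $M$ has order one and principal symbol $2(\theta,\eta)_q$. Define

$$Y_{-1}=0,\qquad Y_0=-\gamma^{-1}F,\qquad Y_{j+1}=-\gamma^{-1}\big(MY_j+[H,Y_{j-1}]\big). \tag{3.10}$$

Commutation with $H$ raises the order by at most one. By induction $Y_j\in\mathcal P_{j+r}$, and its symbol of order $j+r$ is the real function

$$-\gamma^{-1}\big(-2(\theta,\eta)_q/\gamma\big)^j\,\chi\,(b\cdot\eta)^r. \tag{3.11}$$

Put

$$X=\varepsilon\sum_{\pm}e^{\pm ik\varphi}\sum_{j=0}^{l+2}(\pm k)^{-j-2}Y_j .$$

For any differential operator $Y$ we have

$$[H,e^{\pm ik\varphi}Y]=e^{\pm ik\varphi}\big(k^2\gamma Y\pm kMY+[H,Y]\big).$$

By (3.10) the resulting sum telescopes:

$$[H,X]=-W_k+\varepsilon k^{-l-3}S_k .$$

Here $S_k$ has order at most $n+3$, and its coefficients are uniformly bounded and supported in $\operatorname{supp}\chi$.

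Since $X$ commutes with $h$, (3.8) gives

$$(H-h)(s-Xu_0)=-W_ks-w''u-\varepsilon k^{-l-3}S_ku_0 .$$

The first two terms on the right are $O(\varepsilon^2)$ in $L^2$, and $s-Xu_0$ lies in $H^1_0$. As $\nu\ge l+3$, we obtain

$$u=u_0+Xu_0+O_{L^2(B)}(\varepsilon k^{-l-3}). \tag{3.12}$$

*(d) A Fourier coefficient of the density.* Let $f=-2^{-l-1}\gamma^{l+1}f_0$. Insert (3.12) into

$$\omega_u(fe^{-ik\varphi})=\int_Bfe^{-ik\varphi}\|u\|^2dq .$$

The term $\|Xu_0\|^2$ contributes $O(\varepsilon^2)$. Among the terms coming from $\|u_0\|^2+\langle u_0,Xu_0\rangle+\langle Xu_0,u_0\rangle$, some retain a factor $e^{-ik\varphi}$ or $e^{-2ik\varphi}$. Their amplitudes are uniformly smooth and compactly supported, so they decay faster than every power of $k$. The other terms give

$$\omega_u(fe^{-ik\varphi})=\varepsilon\sum_{j=0}^{l}k^{-j-2}\omega_{u_0}(P_j)+O(\varepsilon k^{-l-3}),$$

where

$$P_j=fY_j+(-1)^jY_j^*f\ \in\ \mathcal P_{j+r}.$$

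By (3.9), replacing $\omega_{u_0}(P_j)$ with $\omega_u(P_j)$ changes it by $O(k^{n-\nu})=O(k^{-l-1})$. Therefore

$$\omega_u(P_l)=\varepsilon^{-1}k^{l+2}\,\omega_u(fe^{-ik\varphi})-\sum_{j<l}k^{l-j}\omega_u(P_j)+O(k^{-1}). \tag{3.13}$$

Every operator on the right of (3.13) belongs to $\mathcal P_{n-1}$. Since $l$ is even, (3.11) and the choice of $f$ show that $P-P_l\in\mathcal P_{n-1}$ as well.

Now let $u,v$ be admissible waves for $H_{w'}$ whose functionals agree on $\mathcal P_{n-1}$. In the difference of their equations (3.13), the terms with large coefficients cancel exactly. This leaves

$$|\omega_u(P)-\omega_v(P)|\le C/k .$$

For large $k$, (3.5) is thus impossible throughout the open set (3.7). Finally, each neighbourhood of $w$ contains a $C^j$ ball about $w$ for some $j$. If we choose $\nu>j$, it contains $w+W_k$ for all large $k$. •

**Theorem 1.** *There is a residual set $\mathcal R_1\subset\mathcal W$ such that the following hold for $w\in\mathcal R_1$.*

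*(i) Suppose two waves $u,v$ for $H_w$ have the same density on a non-empty open subset of $\tau^{-1}(U)$. Then, on all of $\bar Q\times\bar Q$, we have $K_u=K_v$ if $\mathbb F=\mathbb C$, and $\operatorname{Re}K_u=\operatorname{Re}K_v$ if $\mathbb F=\mathbb R$.*

*(ii) If two Bloch states $(D,E,u)$ and $(D',E',u')$ have the same density on such a set, then $E=E'$ and $u'=Tu$ for a unitary intertwiner $T$ from $D$ to $D'$.*

*(iii) Let $\mathbb F=\mathbb C$. If two stationary density matrices of bounded energy, in sectors $D$ and $D'$, have the same position density on such a set, then $D\cong D'$ and the density matrices coincide under this equivalence.*

**Proof.** (i) Choose a countable family of balls $B$ as above which forms a base for the topology of $U$. For each $B$ and $n\ge1$, choose a countable subset of $\mathcal P_n$ that is dense for the supremum norm of the coefficients. Decompose its members by Lemma 2.

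Remove from $\mathcal W$ the sets of Lemma 3 for all the resulting elementary operators and all $E,\delta^{-1}\in\mathbb N$, using only even $n$ if $\mathbb F=\mathbb R$. The remainder $\mathcal R_1$ is residual.

Let $w\in\mathcal R_1$ and let $u,v$ be as in the statement. If $\mathbb F=\mathbb R$, then $H_w$ is real, and we replace $u$ by the wave $(u\oplus\bar u)/\sqrt2$, and likewise $v$. This preserves the densities and replaces the kernels by their real parts. It also makes $\omega_u$ and $\omega_v$ invariant under formal transposition of $P$.

Choose an integer $E$ that bounds the norms of both operators $h$. Choose $B$ so small that $w\in\mathcal W(B,E)$ and that the densities agree on a lift of $B$. After multiplication by a common constant, both waves are admissible.

We have $\omega_u=\omega_v$ on $\mathcal P_0$. Suppose this holds on $\mathcal P_{n-1}$. If $\mathbb F=\mathbb C$ or $n$ is even, the definition of $\mathcal R_1$ gives equality on a dense subset of $\mathcal P_n$, and hence on $\mathcal P_n$. If $\mathbb F=\mathbb R$ and $n$ is odd, equality follows because $P+P^{\mathsf T}\in\mathcal P_{n-1}$. So $\omega_u=\omega_v$ on every $\mathcal P_n$.

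For $z=K_u-K_v$, this says that $z(\cdot,p)$ vanishes to infinite order at $p$, for every $p\in B$. Apply Lemma 1 to the wave $u\oplus v$ and the vector $a=u(p)\oplus(-v(p))$. It gives $z(q,p)=0$ for all $q\in\bar Q$ and $p\in B$. Since $z$ is Hermitian, $z(\cdot,q)$ then vanishes on $B$ for every $q$. A second application of Lemma 1 gives $z=0$.

(ii) The kernels agree by (i), so $u(q)\mapsto u'(q)$ extends to a unitary $T$ between the closed spans of the values. By (2.4) these spans are invariant and $T$ intertwines. By irreducibility they are the whole representation spaces. Applying $H$ to $u'=Tu$ gives $E=E'$.

(iii) A density matrix that commutes with $H^D$ has the form $\sum_jp_j|u_j\rangle\langle u_j|$, with eigenvectors $u_j$ of $H^D$. If their energies are bounded, $u=\bigoplus_j\sqrt{p_j}\,u_j$ is a wave with values in $\mathcal K\otimes\ell^2$. Define $u'$ in the same way.

As in (ii), there is a partial isometry $T$ that intertwines $D\otimes1$ with $D'\otimes1$ and satisfies $Tu=u'$ and $T^*Tu=u$. By Schur's lemma $D\cong D'$, and after identifying them $T=1\otimes t$. Taking partial traces over $\ell^2$ gives the claim. •

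It was observed in [Gi] that localization in $Q$ leaves the internal vector of a non-abelian sector undetermined. Theorem 1 shows that, generically, no additional observables are needed to identify stationary states of bounded energy.

## Section 4. The Algebra of Conserved Observables

The algebra $\mathcal O$ carries the faithful normal semifinite trace [At]

$$\operatorname{tr}x=\operatorname{Tr}(1_{Q_0}\,x\,1_{Q_0}). \tag{4.1}$$

The associated Hilbert space $L^2(\mathcal O)$ consists of the kernels with $x(qg,pg)=x(q,p)$ that are square integrable over $Q_0\times\bar Q$.

From now on we assume that $H_0$ is *confining*, meaning that

$$\operatorname{tr}\Pi_E<\infty\qquad\text{for all }E. \tag{4.2}$$

This is automatic for compact $Q$, because $\Pi_E$ has a smooth kernel. By heat kernel domination, it also holds whenever $\exp(-t(\nabla^*\nabla+V))$ has finite trace on $L^2(Q)$ for some $t>0$. Identical particles in a planar harmonic trap are an example, with $G$ a braid group.

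Property (4.2) passes to every $H_w$. Indeed, (2.3) gives $H_0\le2H_w+c$ as forms, for some $c$. For $E'>2E+c$, the range of $\Pi_E(H_w)$ therefore meets the kernel of $\Pi_{E'}(H_0)$ only in zero. So the first projection is equivalent in $\mathcal O$ to a subprojection of the second.

Let

$$\mathcal N=\{x\in\mathcal O:\ xe^{itH}=e^{itH}x\ \text{ for all }t\} \tag{4.3}$$

be the algebra of conserved observables. Let $\mathcal N^b$ consist of those $x\in\mathcal N$ with $x=x\Pi_E$ for some $E$. It is a strongly dense ideal in $\mathcal N$, and its elements have finite trace.

For $x\in L^2(\mathcal O)$ define $u_x(q)=x(q,\cdot)\in\mathcal H$. This identifies $L^2(\mathcal O)$ with $\mathcal H^R$, and

$$u_{xy}=y^{\mathsf T}u_x\qquad(y\in\mathcal O). \tag{4.4}$$

If $x=x\Pi_E\in\mathcal N^b$, elliptic regularity shows that $x$ maps $\mathcal H$ continuously into $C^\infty(\bar Q)$. Hence $u_x$ is smooth, and

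$$Hu_x=(H\Pi_E)^{\mathsf T}u_x,\qquad K_{u_x}(q,p)=(xx^*)(q,p). \tag{4.5}$$

In particular, $u_x$ is a wave.

**Lemma 4.** *Let $w\in\mathcal R_1$, let $U'\subset U$ be non-empty and open, and let $z\in\mathcal N^b$ be self-adjoint. Suppose $\operatorname{tr}(fz)=0$ for all $f\in C_c^\infty(U')$. Then $z=0$ if $\mathbb F=\mathbb C$, and $z^{\mathsf T}=-z$ if $\mathbb F=\mathbb R$.*

**Proof.** Write $z=x_+^2-x_-^2$ with positive $x_\pm\in\mathcal N^b$. Since

$$\operatorname{tr}(fx_\pm^2)=\int_{Q_0}f\,\|u_{x_\pm}\|^2dq,$$

the waves $u_{x_+}$ and $u_{x_-}$ have the same density over $U'$. By Theorem 1 and (4.5), the kernel of $z$, respectively its real part, vanishes. •

Next we need a version of the Feynman–Hellmann argument that works in continuous spectrum. Let $L_w$ be the self-adjoint generator of the unitary group

$$\alpha_t^w(x)=e^{itH_w}xe^{-itH_w}$$

on $L^2(\mathcal O)$. Let $\Theta_w$ be the orthogonal projection onto $\ker L_w$. By the mean ergodic theorem, $\Theta_wx$ is the limit of the time averages of $x$, and

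$$\|\Theta_wx\|_2=\inf_{t>0}\Big\|\frac1t\int_0^t\alpha^w_{t'}(x)\,dt'\Big\|_2 . \tag{4.6}$$

If $x$ is also bounded, its averages are uniformly bounded, so $\Theta_wx\in\mathcal N$. Since $\Pi_E\to1$ strongly, it follows that

$$\ker L_w\ \text{ is the }L^2\text{-closure of }\mathcal N^b. \tag{4.7}$$

**Lemma 5.** *For $w$ in a residual set $\mathcal R_2\subset\mathcal W$, we have*

$$\operatorname{tr}(f[x,y])=0\qquad\text{for all }x,y\in\mathcal N^b,\ f\in C_c^\infty(U). \tag{4.8}$$

**Proof.** Each average in (4.6) is continuous in $w$. Thus $w\mapsto\langle x,\Theta_wx\rangle$ is upper semicontinuous, and by Baire's theorem it is continuous at a residual set of points. Let $\mathcal R_2$ be the intersection of these sets over a countable dense set of $x$.

At points of $\mathcal R_2$, the map $w\mapsto\Theta_w$ is weakly continuous, by approximation and polarization. Since its values are projections, it is also strongly continuous there.

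Let $w\in\mathcal R_2$. We may take $f$ real. As $f$ is bounded, Duhamel's formula gives

$$L_{w+sf}=L_w+s[f,\cdot\,],$$

with unchanged domain. Put $y_s=\Theta_{w+sf}\,y$, so that $y_s\to y$ in $L^2(\mathcal O)$ as $s\to0$. Since $L_wx^*=0$,

$$0=\langle x^*,L_{w+sf}\,y_s\rangle=s\,\langle x^*,[f,y_s]\rangle .$$

Divide by $s$ and let $s\to0$. This gives $\operatorname{tr}(x[f,y])=0$, which is (4.8) by cyclicity. •

For $f\in C_c^\infty(U)$, let $f^{\rm av}$ be the weak limit of the time averages of $e^{itH}fe^{-itH}$. This limit exists. Every limit point lies in $\mathcal N$ and satisfies

$$\operatorname{tr}(f^{\rm av}z)=\operatorname{tr}(fz)\qquad(z\in\mathcal N^b), \tag{4.9}$$

and these relations determine it. In the real case they also show that $f^{\rm av}$ equals its transpose.

**Theorem 2.** *Let $H_0$ be confining and let $w\in\mathcal R_1\cap\mathcal R_2$.*

*(i) If $\mathbb F=\mathbb C$, then $\mathcal A:=\mathcal N$ is abelian. It is the only maximal abelian $*$-subalgebra of $\mathcal O$ that contains the spectral projections of $H_w$.*

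*(ii) If $\mathbb F=\mathbb R$, then $\mathcal A:=\{x\in\mathcal N:x^{\mathsf T}=x\}$ is a von Neumann subalgebra of the centre of $\mathcal N$.*

*(iii) In both cases, for any non-empty open $U'\subset U$, the algebra $\mathcal A$ is generated by the spectral projections of $H_w$ and the time averages $f^{\rm av}$ with $f\in C_c^\infty(U')$.*

**Proof.** For self-adjoint $x,y\in\mathcal N^b$, Lemma 5 shows that $z=i[x,y]$ satisfies the hypothesis of Lemma 4.

(i) Here $z=0$. So $\mathcal N^b$ is abelian, and hence so is $\mathcal N$. Every abelian subalgebra of $\mathcal O$ that contains the spectral projections lies in $\mathcal N$.

(ii) Here $z^{\mathsf T}=-z$. For $c\in\mathcal A$ we get

$$\operatorname{tr}(cz)=\operatorname{tr}(z^{\mathsf T}c^{\mathsf T})=-\operatorname{tr}(cz).$$

By linearity, $\operatorname{tr}([c,x]y)=\operatorname{tr}(c[x,y])=0$ for all $x,y\in\mathcal N^b$. Taking $y=[c,x]^*$ shows that $c$ is central. Consequently $\mathcal A$ is closed under products. It is also self-adjoint and weakly closed.

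(iii) Let $\mathcal A_0\subset\mathcal A$ be the algebra so generated. Take a self-adjoint element of $\mathcal A\Pi_E$ and subtract its trace-preserving conditional expectation onto $\mathcal A_0\Pi_E$. By (4.9), the difference $z$ satisfies the hypothesis of Lemma 4. In the real case it also satisfies $z^{\mathsf T}=z$. Hence $z=0$ in both cases. Letting $E\to\infty$ gives $\mathcal A_0=\mathcal A$. •

## Section 5. The Decomposition into Sectors

Equivalence classes of irreducible representations do not in general form a standard Borel space. We therefore label Bloch states by their kernels. As in the proof of Theorem 1(ii), the kernel determines the Bloch state up to equivalence.

Let $\mathcal S$ be the set of continuous, $\mathbb F$-valued, Hermitian positive semidefinite kernels on $\bar Q\times\bar Q$ with

$$K(qg,pg)=K(q,p),\qquad \int_{Q_0}K(q,q)\,dq=1 .$$

It is a Borel subset of the Polish space $C(\bar Q\times\bar Q)$.

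**Lemma 6.** *Let $(D,E,u)$ be a Bloch state. If $K_u=\int K\,d\mu(K)$ pointwise for a probability measure $\mu$ on $\mathcal S$, then $\mu$ is the point mass at $K_u$.*

**Proof.** For a Borel set $Z$, the kernel $\int_ZK\,d\mu$ lies between $0$ and $K_u$ in the positive semidefinite order. It therefore equals $\langle u(p),Tu(q)\rangle$ for a unique operator $0\le T\le1$, which is real if $\mathbb F=\mathbb R$.

By invariance, $T$ commutes with $D$, so it is a scalar. Integration over the diagonal gives $T=\mu(Z)$. Since $Z$ is arbitrary, $K=K_u$ for almost every $K$. •

A *Bloch measure* for $H$ is a Borel measure $m$ on $\mathbb R\times\mathcal S$ with two properties. First, almost every point $(E,K)$ consists of the energy and the kernel of a Bloch state. Second,

$$\Pi(I)(q,p)=\int_{I\times\mathcal S}K(q,p)\,dm(E,K) \tag{5.1}$$

for every bounded Borel set $I$ and all $q,p$. No orthogonality between the states is assumed.

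**Theorem 3.** *Let $G$ be arbitrary and let $H_0$ be confining.*

*(i) Every $H_w$ has a Bloch measure $m$, with a measurable family of Bloch states $(D_\xi,E_\xi,u_\xi)$ on spaces $\mathcal K_\xi$ representing its points $\xi$, such that*

$$(\Phi\psi)(\xi)=\int_{\bar Q}\psi(q)\,\overline{u_\xi(q)}\,dq,\qquad\psi\in C_c^\infty(\bar Q), \tag{5.2}$$

*extends to a unitary map from $\mathcal H$ onto $\int^\oplus\overline{\mathcal K}_\xi\,dm$. This map turns $R$ into $\int^\oplus\overline D_\xi\,dm$, and $H_w$ into multiplication by $E_\xi$.*

*(ii) For $w$ in the residual set $\mathcal R_1\cap\mathcal R_2$, the Bloch measure is unique.*

*(iii) For the same $w$ and almost every $\xi$,*

$$\ker(H^{D_\xi}-E_\xi)=D_\xi(G)'\,u_\xi . \tag{5.3}$$

*In particular, if $\mathbb F=\mathbb C$, then $E_\xi$ is a simple eigenvalue in its sector.*

Part (i) is an application of classical reduction theory; the new assertions are (ii) and (iii). The passage from an abelian commutant to a unique extremal decomposition follows a standard pattern ([BR], chapter 4). Eigenvectors in the fibres over a maximal abelian subalgebra are also used in [Br].

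**Proof.** (i) Consider the abelian von Neumann subalgebras of $\mathcal O$ that contain the spectral projections of $H$ and, if $\mathbb F=\mathbb R$, are fixed pointwise by transposition. Let $\mathcal A$ be a maximal one. For $w\in\mathcal R_1\cap\mathcal R_2$ it is the algebra of Theorem 2.

Put $\mathcal M=\mathcal A'\cap\mathcal O$. In the complex case, maximality gives $\mathcal M=\mathcal A$. In the real case it gives $x+x^{\mathsf T}\in\mathcal A$ for all $x\in\mathcal M$.

Diagonalize $\mathcal A^{\mathsf T}$ as in Appendix A:

$$\mathcal H=\int_\Xi^\oplus\mathcal K_\xi\,dm(\xi),\qquad R=\int_\Xi^\oplus D_\xi\,dm(\xi).$$

For $c\in\mathcal A$, write $c(\xi)$ for the scalar by which $c^{\mathsf T}$ acts on $\mathcal K_\xi$. Let $E_\xi$ be the function corresponding to $H$. By (4.2) the trace is semifinite on $\mathcal A$, so we can choose $m$ with $\operatorname{tr}c=\int c\,dm$.

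We have $\mathcal M^{\mathsf T}=\int^\oplus D_\xi(G)'\,dm$. In the complex case, almost every $D_\xi$ is therefore irreducible. In the real case, $J$ decomposes into conjugations $J_\xi$ that commute with $D_\xi$. For almost every $\xi$, the operator $x+J_\xi x^*J_\xi$ is then scalar for all $x\in D_\xi(G)'$. So $D_\xi$ commutes with no non-trivial real projection, and is irreducible over $\mathbb R$.

By Appendix A and (4.4),

$$L^2(\mathcal O)=\int_\Xi^\oplus\mathcal H^{D_\xi}\,dm,\qquad L_w=\int_\Xi^\oplus\big(H^{D_\xi}-E_\xi\big)\,dm. \tag{5.4}$$

The projections $\Pi_E$ belong to $\ker L_w$. By (4.4) their components are compatible as $E$ increases. They define a measurable field

$$u_\xi\in\ker(H^{D_\xi}-E_\xi)$$

such that $u_c$ has components $c(\xi)u_\xi$ for every $c\in\mathcal A\cap\mathcal N^b$. For all such $c$,

$$\int|c|^2\|u_\xi\|^2dm=\operatorname{tr}(c^*c)=\int|c|^2dm,$$

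so almost every $u_\xi$ is normalized. It is real if $\mathbb F=\mathbb R$, because the kernel of $\Pi_E$ is then real. We thus have Bloch states. Write $K_\xi$ for their kernels.

Applying (4.5) to square roots of positive elements, and then using linearity, gives

$$c(q,p)=\int_\Xi c(\xi)K_\xi(q,p)\,dm(\xi),\qquad c\in\mathcal A\cap\mathcal N^b. \tag{5.5}$$

At first this holds for almost all $(q,p)$. On sets of bounded energy, $m$ is finite, and the $K_\xi$ and their derivatives are locally uniformly bounded by elliptic estimates. So both sides are continuous, and (5.5) holds everywhere.

By (5.5), a function $c$ and its conditional expectation with respect to the map $\xi\mapsto(E_\xi,K_\xi)$ define the same operator. They are therefore equal. Hence this map is injective off a null set, and we may regard $m$ as a measure on $\mathbb R\times\mathcal S$. Taking $c=\Pi(I)$ gives (5.1).

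Finally, $\int\bar\psi(q)\,u_{\Pi_E}(q)\,dq=\Pi_E^{\mathsf T}\bar\psi$. Thus (5.2) is the conjugate of the $\xi$-component of $\bar\psi$. This proves the assertions about $\Phi$.

(ii) Let $m'$ be another Bloch measure. Fix a bounded interval $I$ and restrict both measures to energies in $I$. By (5.1), both then have total mass $\operatorname{tr}\Pi(I)$.

For a Borel set $S\subset I\times\mathcal S$, the kernel $\int_SK\,dm'$ is invariant and lies between $0$ and the kernel of $\Pi(I)$. It defines an operator $c_S\in\mathcal O$ with

$$0\le c_S\le\Pi(I),\qquad\operatorname{tr}c_S=m'(S).$$

Given a Borel set $I'\subset I$, split $S$ according to whether the energy lies in $I'$. This writes $c_S$ as a sum of two positive operators, dominated by $\Pi(I')$ and $\Pi(I\setminus I')$ respectively. So $c_S$ commutes with $\Pi(I')$, and $c_S\in\mathcal N$. In the real case its kernel is symmetric. By Theorem 2, $c_S\in\mathcal A$ in both cases.

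The set function

$$\lambda(S\times Z)=\int_Zc_S(\xi)\,dm(\xi)$$

is positive and countably additive in each argument. Since the spaces are standard Borel, it extends to a measure on the product. Its marginals are $m'$ and $m$. By (5.5),

$$\int_SK(q,p)\,dm'=\int_{S\times\Xi}K_\xi(q,p)\,d\lambda\qquad\text{for all }S.$$

Disintegrate $\lambda$ over its first marginal. For $m'$-almost every $(E,K)$, the kernel $K$ is then the mean of $K_\xi$ under the conditional probability measure. This holds first on a countable dense set of pairs $(q,p)$, and then everywhere by continuity.

Lemma 6 gives $K=K_\xi$ for $\lambda$-almost every pair. The kernel determines the energy, so $\lambda$ is concentrated on the diagonal. Hence $m'=m$.

(iii) By Theorem 2, $\mathcal A$ is central in $\mathcal N$, so $\mathcal M=\mathcal N$. For $x=\Pi_Ex\in\mathcal N^b$, equation (4.4) gives $u_x=x^{\mathsf T}u_{\Pi_E}$. The components of $u_x$ therefore lie in the finite-dimensional spaces $D_\xi(G)'u_\xi$.

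By (4.7), countably many such $x$ are dense in $\ker L_w$. By (5.4), their components span a dense subspace of $\ker(H^{D_\xi}-E_\xi)$ for almost every $\xi$. This proves one inclusion in (5.3). The other holds because $D_\xi(G)'$ commutes with $H^{D_\xi}$. •

By (5.3), after a null set is discarded, two Bloch states in the expansion with equivalent representations and equal energies have the same kernel. Sector and energy thus form a complete set of quantum numbers, as on the torus.

For finite $G$ and $\mathbb F=\mathbb C$, the measure $m$ gives mass $\dim D/|G|$ to each member of an eigenbasis in the sector $D$. The space $L^2(m)$ is then the truncated Hilbert space of [Gi], on which $\mathcal A$ acts as a complete set of commuting observables. For arbitrary $G$, the space $L^2(\mathcal O)$ is a multiple of $\mathcal H$ as a representation of $\mathcal O$. So (5.4) takes the place of the finite sum over sectors, and for generic $w$ it is determined by the Hamiltonian alone.

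We close with the limits of these results. Genericity is meant in the sense of Baire, and the proofs do not decide whether a given Hamiltonian is generic. For a many-particle system, the perturbations are general functions on configuration space, not just one-body or pair potentials. Finally, with time-reversal invariance the commutant in (5.3) cannot be dropped, as the rotor in Appendix B shows.

## Appendix A

We use the following facts from reduction theory ([Di], part II; see also [BH], section 1.G).

- An abelian von Neumann algebra on a separable Hilbert space is the diagonal algebra of a direct integral over a standard measure space. Bounded operators that commute with it decompose. So do conjugations that commute with its projections.
- If $R=\int^\oplus D_\xi\,dm$, the decomposable operators that commute with $R$ form the algebra $\int^\oplus D_\xi(G)'\,dm$. This algebra has a countable subset whose fibres are weakly dense in $D_\xi(G)'$ for almost every $\xi$.

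We now verify (5.4), including the operator domains.

First, left multiplication by $e^{itH}$ on $L^2(\mathcal O)=\mathcal H^R$ equals $e^{itH^R}$. To see this, let $(e_j)$ be an orthonormal basis of $L^2(Q_0)$. The map $x\mapsto(xe_j)_j$ is unitary from $L^2(\mathcal O)$ onto $\bigoplus_j\mathcal H$, and it turns left multiplication into the componentwise action.

This map sends $u_{\psi,\bar e_j}$ to $\psi$ in the $j$-th summand. The functions $u_{\psi,\bar e_j}$ span a form core of $H^R$, because the translates of the $\bar e_j$ are total in $\mathcal H$ and (2.5) is continuous in $a$ for the form norm. On this core the differential operators correspond. Hence so do their Friedrichs extensions.

Second, Fubini's theorem gives $\mathcal H^R=\int^\oplus\mathcal H^{D_\xi}dm$. Let $A_w,V_w$ be the potentials of $H_w$, and choose $c$ with $V_w+c\ge0$. Then $H^D+c=\Gamma_D^*\Gamma_D$, where $\Gamma_D$ is the closure of

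$$u\mapsto\big((\nabla-iA_w)u,\ (V_w+c)^{1/2}u\big)$$

on the span of (2.5).

The graph of $\Gamma_R$ is invariant under the diagonal algebra. Let $\psi$ and $a$ run through countable dense subsets of $C_c^\infty(\bar Q)$ and $\mathcal H$. The corresponding graph vectors are total in the graph of $\Gamma_R$, and their components are total in the graph of $\Gamma_{D_\xi}$ for almost every $\xi$.

The projection onto the graph of $\Gamma_R$ is therefore the direct integral of the graph projections of the fibres. Its upper left entry is $(1+\Gamma_R^*\Gamma_R)^{-1}$, so

$$H^R=\int^\oplus H^{D_\xi}\,dm .$$

By (4.4), right multiplication by $e^{-itH}$ acts in the fibre as $e^{-itE_\xi}$. This proves (5.4).

## Appendix B

*Hyperbolic surfaces.* A classical example shows what a Bloch measure looks like beyond type I. Let $H$ be the Laplacian of a closed orientable hyperbolic surface $Q$, and let $\phi_r$ be the spherical functions of the hyperbolic plane. The spherical inversion formula is (5.1), with

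$$E_r=\tfrac14+r^2,\qquad K_r(q,p)=\frac{\phi_r(\operatorname{dist}(q,p))}{\operatorname{vol}Q},\qquad dm=\frac{\operatorname{vol}Q}{2\pi}\,r\tanh(\pi r)\,dr\quad(r>0).$$

The $D_r$ are the restrictions to $G$ of the spherical principal series, and are irreducible by [CS]. Each of these infinite-rank sectors contributes one normalizable state. Theorem 3 gives a unique expansion of this kind after a generic perturbation, when the continuous symmetry is no longer available.

*Genericity is necessary.* On a flat torus without potentials, the plane waves of all sectors have the same density. So the conclusion of Theorem 1 fails. On $Q_1\times S^2$, take a product Hamiltonian whose second term is the round Laplacian. Rotations of $S^2$ are then conserved, and the conclusion of Theorem 2 fails for any $\pi_1(Q_1)$. Different orthonormal bases of spherical harmonics give different Bloch measures.

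*Confinement is necessary.* Let $Q$ be Euclidean space of dimension at least two, with $A=V=0$. For every $w$ the wave operators exist, so $H_w$ contains a copy of the free Laplacian. This has infinite spectral multiplicity, and $\mathcal N$ is never abelian.

*The real case differs from the complex one.* The asymmetric rotor of [Gi] has $Q=SU(2)/D_8^*$, and its two-dimensional sector is quaternionic. For every scalar potential, this sector carries an antiunitary symmetry of square $-1$. All its levels thus have even multiplicity, and $\mathcal N$ is non-abelian. For generic potentials, (5.3) says that this Kramers degeneracy is the only degeneracy within the sector.
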